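\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[Uniqueness for a quasilinear convection--diffusion equation]
{A short proof of uniqueness in an inverse problem for a quasilinear convection--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feizmohammadi, Kian and Uhlmann proved that boundary measurements near the constant solutions of
$$\partial_tu-\dv(a(t,u)\nabla u)+\mathcal B(t,x,u,\nabla u)\cdot\nabla u=0$$
determine $a$ and, under a structural condition, the Taylor series of $\mathcal B$ in the gradient variable. We give a short proof of their theorem. Every Taylor coefficient, including the one of order zero, is obtained from a single density property for products of two solutions of linear equations. That property needs only geometric optics solutions with one amplitude, whose remainder is controlled by an energy estimate. The results that we quote are the solvability of linear parabolic equations and their classical unique continuation property.
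\end{abstract}
\maketitle

\section{Introduction}

Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$, $n\geq2$, with smooth boundary and exterior unit normal $\nu$. Write $M=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Coefficients and solutions are real valued. For a constant $\lambda\in\R$, consider the problem
\begin{equation}\label{ibvp}
\begin{cases}
\partial_tu-\dv(a(t,u)\nabla u)+\mathcal B(t,x,u,\nabla u)\cdot\nabla u=0&\text{in }M,\\
u=\lambda+f&\text{on }\Sigma,\\
u(0,\cdot)=\lambda&\text{in }\Omega,
\end{cases}
\end{equation}
where
\begin{equation}\label{coef}
a\in\mathcal C^\infty([0,T]\times\R),\quad a>0,\qquad
\mathcal B\in\mathcal C^\infty(\overline M\times\R\times\R^n)^n.
\end{equation}
The structural condition on the convection term is that
\begin{equation}\label{form}
\mathcal B(t,x,\tau,\xi)=b(t,x,\tau,\xi)\,B(t,x,\tau),\qquad b(t,x,\tau,0)=1,
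\end{equation}
with $b$ a smooth scalar function and $B$ a smooth vector field.

Fix $\alpha\in(0,1)$. In the usual notation for parabolic H\"older spaces, the boundary data belong to
$$\mathcal K_0=\{f\in\mathcal C^{1+\frac\alpha2,2+\alpha}(\overline\Sigma):\ f(0,\cdot)=\partial_tf(0,\cdot)=0\}.$$
For small $f\in\mathcal K_0$, problem \eqref{ibvp} has exactly one solution $u$ near $\lambda$ in $\mathcal C^{1+\frac\alpha2,2+\alpha}(\overline M)$; see Section~\ref{sec_wp}. The Dirichlet-to-Neumann map is
$$\mathcal N_{\lambda,a,\mathcal B}(f)=a(t,u)\,\partial_\nu u|_\Sigma.$$
The inverse problem asks whether the family $(\mathcal N_{\lambda,a,\mathcal B})_{\lambda\in\R}$ determines $a$ and $\mathcal B$.

\subsection{Motivations}
Equation \eqref{ibvp} describes a quantity that influences its own diffusivity and velocity, as in nonlinear Fokker--Planck and viscous Burgers models. The aim is to identify these two laws from the flux at the boundary. The uniqueness theorem of Feizmohammadi, Kian and Uhlmann \cite{FKU} does this with a long proof, in which the linear and the nonlinear parts of the convection are treated by different methods. Our purpose is to show that one short argument covers both.

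\subsection{Previous literature}
Linearization of nonlinear parabolic inverse problems goes back to Isakov \cite{Is}, and higher order linearization became a general method with the work of Kurylev, Lassas and Uhlmann \cite{KLU}. Egger, Pietschmann and Schlottbom \cite{EPS} recovered $a(t,u)$ in the presence of unknown lower order terms. Stability for related quasilinear terms was obtained by Choy and Kian \cite{ChK}.

For linear equations, Caro and Kian \cite{CK} recovered a time-dependent convection term, using geometric optics solutions built from Carleman estimates in Sobolev spaces of negative order. Feizmohammadi \cite{F} observed that the remainders of such solutions can be controlled by energy estimates. His method was applied to reaction--diffusion equations in \cite{KLL}, and Buisson \cite{Bu} extended it to linear convection--diffusion equations with partial data. The results on full recovery of the convection term in \cite{CK,Bu} are stated for domains with connected complement, and for vector fields that agree on $\Sigma$, at least in their normal components.

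The only proof of Theorem~\ref{t1} that we know is the original one in \cite{FKU}. It recovers $a$ with singular solutions, and $\mathcal B|_{\xi=0}$ by adapting \cite{CK}. The derivatives of order $m$ come from a density theorem for products of $m+2$ solutions, with separate arguments for $m=1$, $m=2$ and $m\geq3$. These products are handled with remainders that are small in $\mathcal C^2$, obtained from a high order expansion, Carleman estimates, pseudodifferential calculus and duality.

\subsection{Main results}
We prove the following statement, which is \cite[Theorem 1.1]{FKU}.

\begin{Thm}\label{t1}
For $j=1,2$, let $a_j$ and $\mathcal B_j=b_jB_j$ satisfy \eqref{coef}--\eqref{form}. Suppose that, for every $\lambda\in\R$,
\begin{equation}\label{data}
\mathcal N_{\lambda,a_1,\mathcal B_1}=\mathcal N_{\lambda,a_2,\mathcal B_2}\quad\text{near $0$ in }\mathcal K_0.
\end{equation}
Then $a_1=a_2$ on $[0,T]\times\R$ and, for every multi-index $\beta$,
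\begin{equation}\label{taylor}
\partial_\xi^\beta\mathcal B_1(t,x,\lambda,0)=\partial_\xi^\beta\mathcal B_2(t,x,\lambda,0),\qquad (t,x,\lambda)\in\overline M\times\R.
\end{equation}
\end{Thm}

As in \cite{FKU}, analytic continuation in $\xi$ gives full recovery.

\begin{corollary}
If in addition $b_1$ and $b_2$ are real-analytic in $\xi\in\R^n$, then $\mathcal B_1=\mathcal B_2$.
\end{corollary}

The proof rests on one linear statement. Given a positive $a_0\in\mathcal C^\infty([0,T])$ and $A\in\mathcal C^\infty(\overline M)^n$, define the formally adjoint operators
$$L_A^+v=\partial_tv-a_0\Delta v+A\cdot\nabla v,\qquad
L_A^-w=-\partial_tw-a_0\Delta w-\dv(Aw).$$
Let $\V_A^+$ be the space of solutions $v\in\mathcal C^\infty(\overline M)$ of $L_A^+v=0$ that vanish near $t=0$. Let $\V_A^-$ be the space of solutions $w\in\mathcal C^\infty(\overline M)$ of $L_A^-w=0$ that vanish near $t=T$.

\begin{prop}\label{density}
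Let $A,X\in\mathcal C^\infty(\overline M)^n$ and $\theta\in\{0,1\}$. If
\begin{equation}\label{orth}
\int_M(X\cdot\nabla v)\,w=0\qquad\text{for all }v\in\V^+_{A+\theta X},\ w\in\V^-_A,
\end{equation}
then $X=0$.
\end{prop}

The case $\theta=1$ determines $\mathcal B|_{\xi=0}$, and the case $\theta=0$ determines all the higher derivatives. The two cases are proved together.

\subsection{Comments about our results}
The main simplification is that no multilinear density theorem is needed. We absorb all solutions but two into the vector field $X$ \emph{before} any parameter tends to infinity. Only two remainders are then ever multiplied, so bounds in $L^2(0,T;H^1(\Omega))$ are enough. A second simplification is that Proposition~\ref{density} is proved inside $\Omega$, one chord at a time. It therefore needs neither a boundary determination step nor a topological hypothesis.

Condition \eqref{form} is used only in the last paragraph of Section~\ref{sec_thm}. Without it, the proof still determines $a$ and the Taylor series at $\xi=0$ of $\mathcal B\cdot\xi$, which is the only way in which $\mathcal B$ enters the equation.

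Several ingredients are borrowed. Section~\ref{sec_wp} is the standard argument also used in \cite{FKU}. The recovery of $a$ follows the idea of \cite{EPS,FKU}, with Calder\'on's harmonic exponentials \cite{Ca} in place of singular solutions. Lemma~\ref{go} is a simple case of the energy method of \cite{F,Bu}, and its exponential multiplier is customary for convection-dominated problems. Freezing all but two solutions is familiar from semilinear elliptic equations \cite{FO,KU,LLLS}. Finding first the curl of a vector field and then its gauge is the strategy of Sun \cite{Su} for magnetic potentials. In the parabolic case this strategy, and the removal of the gauge by unique continuation, appear in \cite{CK}. We use no result of these papers without proof.

\subsection{Organization of the paper}
Section~\ref{sec_pre} recalls the linear theory and derives the integral identity. Section~\ref{sec_thm} deduces Theorem~\ref{t1} from Proposition~\ref{density} and the geometric optics solutions. These solutions are constructed in Section~\ref{sec_go}, and Proposition~\ref{density} is proved in Section~\ref{sec_density}.

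\section{Preliminaries}\label{sec_pre}

\subsection{Linear equations}
Set
\begin{align*}
\mathcal H_0&=\{z\in\mathcal C^{1+\frac\alpha2,2+\alpha}(\overline M):\ z(0,\cdot)=0,\ \partial_tz|_{\{0\}\times\partial\Omega}=0\},\\
\mathcal L_0&=\{R\in\mathcal C^{\frac\alpha2,\alpha}(\overline M):\ R|_{\{0\}\times\partial\Omega}=0\}.
\end{align*}
We quote two classical facts.

\smallskip\noindent
\emph{Solvability} \cite[Chapter IV, Theorem 5.2]{LSU}. The map $z\mapsto(L_A^+z,z|_\Sigma)$ is an isomorphism from $\mathcal H_0$ onto $\mathcal L_0\times\mathcal K_0$. If the data are smooth and vanish near $t=0$, then the same is true of $z$. Both statements hold for $L_A^-$ with time reversed.

\smallskip\noindent
\emph{Unique continuation} \cite[Theorem 1.1]{SS}. Let $A$ be smooth on $[0,T]\times\R^n$. If $\psi\in L^2(0,T;H^2(\R^n))$ solves $L_A^+\psi=0$ and vanishes on $(0,T)\times O$ for a nonempty open set $O\subset\R^n$, then $\psi=0$.

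\smallskip
For $z\in\mathcal H_0$ with $z|_\Sigma=0$, integration by parts gives the usual energy inequality $\norm z_{L^2(0,T;H^1(\Omega))}\leq C\norm{L_A^+z}_{L^2(M)}$ and Green's formula
\begin{equation}\label{green}
\int_M(L_A^+z)\,w=-\int_\Sigma a_0\,(\partial_\nu z)\,w,\qquad w\in\V_A^-.
\end{equation}

\subsection{Well-posedness for small data}\label{sec_wp}
Fix $\lambda\in\R$. For $j=1,2$, write
\begin{gather*}
F_j(t,x,\tau,\xi)=\mathcal B_j(t,x,\tau,\xi)\cdot\xi,\qquad A_j(t,x)=\mathcal B_j(t,x,\lambda,0),\\
L_j=\partial_t-a_j(t,\lambda)\Delta+A_j\cdot\nabla.
\end{gather*}
The map $\mathcal G_j:\mathcal H_0\to\mathcal L_0\times\mathcal K_0$ given by
$$\mathcal G_j(y)=\big(\partial_ty-\dv(a_j(t,\lambda+y)\nabla y)+F_j(t,x,\lambda+y,\nabla y),\ y|_\Sigma\big)$$
is smooth, with $\mathcal G_j(0)=0$ and $D\mathcal G_j(0)z=(L_jz,z|_\Sigma)$. By the inverse function theorem it has a smooth inverse $S_j$ near $0$. The solution of \eqref{ibvp} with coefficients $a_j,\mathcal B_j$ is $\lambda+S_j(0,f)$, and $DS_j(0)(R,f)$ is the solution $z\in\mathcal H_0$ of $L_jz=R$, $z|_\Sigma=f$.

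\subsection{Linearization of the problem}
Differentiating \eqref{data} at $0$ gives, for every $f\in\mathcal K_0$,
\begin{equation}\label{lindata}
a_1(t,\lambda)\partial_\nu v_1=a_2(t,\lambda)\partial_\nu v_2\quad\text{on }\Sigma,\qquad\text{where } v_j=DS_j(0)(0,f).
\end{equation}
At higher orders we need only the first term at which the two equations can differ.

\begin{lem}\label{identity}
Assume \eqref{data} and $a_1=a_2$. Let $k\geq1$, and suppose that
\begin{equation}\label{Hk}
\partial_\xi^\beta(F_1-F_2)(t,x,\tau,0)=0\qquad\text{for }|\beta|<k,\ (t,x,\tau)\in\overline M\times\R.
\end{equation}
Fix $\lambda\in\R$, take $a_0=a_1(\cdot,\lambda)$, and put
$$P(t,x,\xi)=\sum_{|\beta|=k}\partial_\xi^\beta(F_1-F_2)(t,x,\lambda,0)\,\frac{\xi^\beta}{\beta!}.$$
Then
\begin{equation}\label{int}
\int_MP(t,x,\nabla v)\,w=0\qquad\text{for all }v\in\V^+_{A_1},\ w\in\V^-_{A_2}.
\end{equation}
\end{lem}

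\begin{proof}
Let $f=v|_\Sigma$. For small $s\neq0$, set
$$y_j=S_j(0,sf),\qquad R_s=(F_1-F_2)(t,x,\lambda+y_1,\nabla y_1).$$
By \eqref{Hk} and Taylor's formula, $F_1-F_2=\sum_{|\beta|=k}c_\beta(t,x,\tau,\xi)\xi^\beta$ with smooth $c_\beta$. As $s\to0$ we have $y_1/s\to v$ in $\mathcal H_0$, and hence $s^{-k}R_s\to P(t,x,\nabla v)$ in $\mathcal L_0$.

Since $a_1=a_2$, we have $\mathcal G_2(y_1)=(-R_s,sf)$, that is, $y_1=S_2(-R_s,sf)$. Therefore
$$\frac{y_2-y_1}{s^k}=\int_0^1DS_2(-\sigma R_s,sf)\,(s^{-k}R_s,0)\,d\sigma\longrightarrow z\quad\text{in }\mathcal H_0,$$
where $L_2z=P(t,x,\nabla v)$ and $z|_\Sigma=0$. By \eqref{data}, $\partial_\nu y_1=\partial_\nu y_2$ on $\Sigma$. Thus $\partial_\nu z=0$ on $\Sigma$, and \eqref{green} gives \eqref{int}.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{sec_thm}

\subsection{Recovery of the diffusion term}
Fix $\lambda\in\R$ and $\chi\in\mathcal C_c^\infty(0,T)$. For $\rho>1$, let $h$ be the harmonic function $e^{\rho x_1}\cos(\rho x_2)$, multiplied by a constant so that $\norm{\nabla h}_{L^2(\Omega)}=1$. Since $\rho|h|\leq|\nabla h|$, we have $\norm h_{L^2(\Omega)}\leq\rho^{-1}$.

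Take $f=\chi h|_\Sigma$ in \eqref{lindata}. The function $v_j-\chi h$ vanishes on $\Sigma$ and at $t=0$, and
$$L_j(v_j-\chi h)=-\chi'h-\chi A_j\cdot\nabla h$$
is bounded in $L^2(M)$ uniformly in $\rho$. So $v_j$ is bounded in $L^2(0,T;H^1(\Omega))$. Moreover $\int_\Omega\nabla(v_j-\chi h)\cdot\nabla h\,dx=0$, because $h$ is harmonic. Integrating $\chi h\,L_jv_j=0$ by parts, we get
\begin{align*}
\int_\Sigma a_j(t,\lambda)(\partial_\nu v_j)\,\chi h
&=\int_Ma_j(t,\lambda)\chi\,\nabla v_j\cdot\nabla h+\int_M(\chi A_j\cdot\nabla v_j-\chi'v_j)\,h\\
&=\int_0^Ta_j(t,\lambda)\chi^2\,dt+O(\rho^{-1}).
\end{align*}
The left side does not depend on $j$. Letting $\rho\to\infty$ gives $\int_0^T(a_1-a_2)(t,\lambda)\chi^2\,dt=0$. As $\chi$ and $\lambda$ are arbitrary, $a_1=a_2$.

\subsection{Recovery of the convection term at $\xi=0$}\label{sec_zero}
Condition \eqref{Hk} holds for $k=1$, since $F_j$ vanishes at $\xi=0$. In this case $P=(A_1-A_2)\cdot\xi$, so \eqref{int} is \eqref{orth} with $A=A_2$, $X=A_1-A_2$ and $\theta=1$. Proposition~\ref{density} gives $A_1=A_2$ for every $\lambda$. In other words, \eqref{Hk} holds for $k=2$.

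\subsection{Recovery of the Taylor series of the convection term}
Suppose that \eqref{Hk} holds for some $k\geq2$. Fix $\lambda$, write $A=A_1=A_2$, and fix $v_0\in\V_A^+$. Apply \eqref{int} to $v_0+sv$, with $v\in\V_A^+$, and differentiate at $s=0$. The result is \eqref{orth} with $\theta=0$ and the smooth vector field
$$X=(\nabla_\xi P)(t,x,\nabla v_0).$$
Hence $X=0$, and Euler's identity gives
\begin{equation}\label{point}
kP(t,x,\nabla v_0)=X\cdot\nabla v_0=0\qquad\text{for every }v_0\in\V_A^+.
\end{equation}
Now let $v_0$ be the solution $U_+$ of Lemma~\ref{go} below, with $g=1$. By \eqref{grad}, positive multiples of $\nabla v_0$ converge to $\chi e^p\omega$ almost everywhere along a sequence $\rho\to\infty$. Since $P$ is homogeneous in $\xi$, \eqref{point} yields $\chi(t)^kP(t,x,\omega)=0$. The cutoff $\chi$ and the unit vector $\omega$ are arbitrary, so $P=0$. This holds for every $\lambda$, which proves \eqref{Hk} for $k+1$. By induction, the Taylor series of $F_1-F_2$ at $\xi=0$ vanishes.

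Finally we use \eqref{form}. Section~\ref{sec_zero} gives $B_1=B_2=:B$, so $F_1-F_2=(b_1-b_2)\,B\cdot\xi$. Fix $(t,x,\lambda)$. Formal power series in $\xi$ have no zero divisors, so either $B(t,x,\lambda)=0$ or the Taylor series of $b_1-b_2$ vanishes. In both cases the Taylor series of $\mathcal B_1-\mathcal B_2=(b_1-b_2)B$ vanishes, which is \eqref{taylor}.\qed

\section{Geometric optics solutions}\label{sec_go}

Fix $\omega\in\mathbb S^{n-1}$ and, for $\rho>1$, put
$$\Phi(t,x)=\rho^2\int_0^ta_0(s)\,ds+\rho\,x\cdot\omega.$$
Call $p\in\mathcal C^\infty(\overline M)$ an \emph{$\omega$-primitive} of the vector field $A$ if
$$2a_0\,\omega\cdot\nabla p=A\cdot\omega.$$
One always exists: extend $A$ smoothly to $[0,T]\times\R^n$ and integrate $A\cdot\omega/(2a_0)$ in the direction $\omega$, starting from the hyperplane $\omega^\perp$.

\begin{lem}\label{go}
Let $p$ be an $\omega$-primitive of $A$, let $\chi\in\mathcal C_c^\infty(0,T)$, and let $g\in\mathcal C^\infty(\overline\Omega)$ satisfy $\omega\cdot\nabla g=0$. There are solutions
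$$U_\pm=e^{\pm\Phi}(\chi ge^{\pm p}+r_\pm)\in\V_A^\pm$$
such that $r_\pm|_\Sigma=0$ and $r_\pm\to0$ in $L^2(0,T;H^1(\Omega))$ as $\rho\to\infty$. In particular,
\begin{equation}\label{grad}
\rho^{-1}e^{-\Phi}\nabla U_+\longrightarrow\chi ge^p\,\omega\quad\text{in }L^2(M).
\end{equation}
\end{lem}

\begin{proof}
Put $c=\chi ge^{\pm p}$, and let $U_\pm\in\V_A^\pm$ be the solution with Dirichlet data $e^{\pm\Phi}c$. Then $r=e^{\mp\Phi}U_\pm-c$ vanishes on $\Sigma$. It also vanishes at $t=0$ for the upper sign, and at $t=T$ for the lower sign. A direct computation gives
$$e^{\mp\Phi}L_A^\pm e^{\pm\Phi}=L_A^\pm+\rho J_\pm,\qquad J_\pm=\mp2a_0\,\omega\cdot\nabla+A\cdot\omega.$$
Since $J_\pm c=0$, we have
\begin{equation}\label{rem}
L_A^\pm r+\rho J_\pm r=-L_A^\pm c,
\end{equation}
and the right side does not depend on $\rho$.

Choose a constant $K$ with $Ka_0\geq1+|A|$ on $\overline M$, and let $\mu=e^{\pm Kx\cdot\omega}$. Integration by parts gives
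\begin{align*}
\int_M\mu r\,J_\pm r&=\int_M(Ka_0+A\cdot\omega)\,\mu r^2\geq\int_M\mu r^2,\\
\int_M\mu r\,L_A^\pm r&\geq\int_Ma_0\mu|\nabla r|^2-C\int_M\mu r^2,
\end{align*}
with $C$ independent of $\rho$. In the second line we dropped the nonnegative contribution of the time derivative. Multiplying \eqref{rem} by $\mu r$ and integrating, we obtain for large $\rho$
$$\norm{\nabla r}_{L^2(M)}^2+\rho\norm r_{L^2(M)}^2\leq C\norm r_{L^2(M)}.$$
Hence $\norm r_{L^2(M)}\leq C\rho^{-1}$ and $\norm{\nabla r}_{L^2(M)}\leq C\rho^{-1/2}$.
\end{proof}

\section{Proof of Proposition~\ref{density}}\label{sec_density}

Let $\omega$, $\chi$, $g$ be as in Lemma~\ref{go}, and let $p$ and $q$ be any $\omega$-primitives of $A$ and $X$ respectively. Then $p+\theta q$ is an $\omega$-primitive of $A+\theta X$. The lemma provides
$$v=e^{\Phi}(\chi ge^{p+\theta q}+r_+)\in\V^+_{A+\theta X},\qquad
w=e^{-\Phi}(\chi e^{-p}+r_-)\in\V^-_A.$$
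Writing $E=\chi^2ge^{\theta q}$, we have, as $\rho\to\infty$,
\begin{equation}\label{prod}
\rho^{-1}w\nabla v\to E\omega\ \text{ and }\ vw\to E\ \text{ in }L^1(M),\qquad vw=E\ \text{ on }\Sigma.
\end{equation}
The first limit will show that $X$ is a gradient, and the second that it is zero.

\subsection{The integrals of $X$ over chords vanish}
By \eqref{orth} and \eqref{prod}, $\int_M(X\cdot\omega)E=0$. Since $X\cdot\omega=2a_0\,\omega\cdot\nabla q$ and $\chi$ is arbitrary,
\begin{equation}\label{slice}
\int_\Omega g\,e^{\theta q}\,\omega\cdot\nabla q\,dx=0\qquad\text{for every }t\in[0,T].
\end{equation}
Fix $t$ and omit it from the notation.

Apply Sard's theorem to the orthogonal projection $\partial\Omega\to\omega^\perp$. For almost every $y_0\in\omega^\perp$, the line $y_0+\R\omega$ is nowhere tangent to $\partial\Omega$. Call such a line \emph{transversal}. Over a small ball $D\subset\omega^\perp$ centered at such a point $y_0$, the set $\overline\Omega$ is a finite disjoint union of tubes
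$$\{y+s\omega:\ y\in D,\ s_-(y)\leq s\leq s_+(y)\}$$
with $s_\pm$ smooth. Given $g_0\in\mathcal C_c^\infty(D)$, let $g(y+s\omega)=g_0(y)$ on one tube and $g=0$ on the rest of $\overline\Omega$. This $g$ is smooth on $\overline\Omega$ and satisfies $\omega\cdot\nabla g=0$. As $g_0$ is arbitrary, \eqref{slice} gives
$$\int_{q(y+s_-(y)\omega)}^{q(y+s_+(y)\omega)}e^{\theta\sigma}\,d\sigma=0,\qquad y\in D.$$
The integrand is positive, so the two limits of integration are equal. Thus
\begin{equation}\label{chord}
\int_IX\cdot\omega\,ds=0
\end{equation}
whenever $I$ is a connected component of the intersection of $\Omega$ with a transversal line of direction $\omega$.

\subsection{The field $X$ is a gradient}
Still with $t$ fixed, let $Y=X/(2a_0)$ in $\Omega$ and $Y=0$ in $\R^n\setminus\Omega$. By \eqref{chord} and Fubini's theorem, the Fourier transform of $Y$ satisfies $\omega\cdot\widehat Y(\eta)=0$ whenever $\omega\perp\eta$. Hence $\eta_i\widehat Y_j=\eta_j\widehat Y_i$, that is, $\partial_iY_j=\partial_jY_i$ as distributions on $\R^n$. Since $Y$ is bounded, $Y=\nabla\varphi$ for a Lipschitz function $\varphi$ on $\R^n$. The exterior of a large ball is connected, because $n\geq2$, so we may take $\varphi=0$ there.

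Follow a transversal line from infinity. The function $\varphi$ is constant on each segment outside $\overline\Omega$, and by \eqref{chord} it has equal values at the two ends of each segment inside $\Omega$. It therefore vanishes at all points of the line outside $\Omega$. Transversal lines are dense, so $\varphi=0$ outside $\overline\Omega$, and by continuity on all of $\partial\Omega$.

Now let $t$ vary. For $x\in\overline\Omega$, the value $\varphi(t,x)$ is the line integral of $X(t,\cdot)/(2a_0(t))$ along any smooth path in $\overline\Omega$ from $\partial\Omega$ to $x$. Consequently
\begin{equation}\label{pot}
\varphi\in\mathcal C^\infty(\overline M),\qquad X=2a_0\nabla\varphi,\qquad\varphi|_\Sigma=0.
\end{equation}

\subsection{The potential vanishes}
Put $\psi=\varphi$ if $\theta=0$, and $\psi=1-e^{-\varphi}$ if $\theta=1$. In both cases
$$\psi|_\Sigma=0,\qquad 2a_0\nabla\psi+\theta\psi X=X.$$
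For $v\in\V^+_{A+\theta X}$ we have $L_A^+v=-\theta X\cdot\nabla v$, and so
$$L_A^+(\psi v)=v\,L_A^+\psi+\psi\,L_A^+v-2a_0\nabla\psi\cdot\nabla v=v\,L_A^+\psi-X\cdot\nabla v.$$
Green's formula \eqref{green} with $z=\psi v$, together with \eqref{orth}, gives
$$\int_M(L_A^+\psi)\,vw+\int_\Sigma a_0(\partial_\nu\psi)\,vw=0,\qquad v\in\V^+_{A+\theta X},\ w\in\V^-_A.$$
By \eqref{pot}, $\varphi$ is an $\omega$-primitive of $X$ for every $\omega$. We may thus use \eqref{prod} with $q=\varphi$. Since $\chi$ is arbitrary, we find for every $t$ that
$$\int_\Omega g\,e^{\theta\varphi}L_A^+\psi\,dx+\int_{\partial\Omega}g\,a_0\,\partial_\nu\psi\,dS=0.$$
Given $\eta\in\R^n$, choose $\omega\perp\eta$ and take $g=\cos(x\cdot\eta)$ and $g=\sin(x\cdot\eta)$. It follows that the finite measure
$$e^{\theta\varphi}L_A^+\psi\,dx|_\Omega+a_0\,\partial_\nu\psi\,dS|_{\partial\Omega}$$
has zero Fourier transform, and is therefore zero. Its two parts are carried by disjoint sets, so
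$$L_A^+\psi=0\ \text{ in }M,\qquad\psi=\partial_\nu\psi=0\ \text{ on }\Sigma.$$

Extend $A$ smoothly to $[0,T]\times\R^n$, and extend $\psi$ by zero. As its Cauchy data vanish, the extended $\psi$ lies in $L^2(0,T;H^2(\R^n))$ and solves $L_A^+\psi=0$ in $(0,T)\times\R^n$. Unique continuation gives $\psi=0$. Hence $\varphi=0$, and $X=0$ by \eqref{pot}.\qed

\end{document}
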